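# Exact Tail Exponents and Complete Supermartingale Templates for Additive Randomized Programs with Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supermartingales for higher moments bound the probability that a randomized program misses a deadline. They do not tell us how this probability really decays, or whether a template search will find a certificate when one exists. We answer both questions for strongly connected programs that add bounded random vectors to counters under demonic control and stop when a counter becomes negative. Linear programming recognizes the programs with exponential tails and those whose counters can all drift to infinity. For all remaining programs that satisfy a nondegeneracy condition, we prove that the worst-case probability of running for more than $n\ge r^2$ steps from counter values $r$ is $\Theta((r^2/n)^\alpha)$, with a computable exponent $\alpha$. The number of counters and the drifts are arbitrary. We also show that polynomial templates are incomplete for these programs, and that one additional algebraic function makes them complete for every moment.

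## 1 Introduction

The runtime of a randomized program is a random variable, and its expectation is often a poor summary. A program can stop quickly on most runs and still have infinite expected runtime. A user with a deadline needs the *tail probability* $\Pr(T>n)$ of the runtime $T$. If the program has nondeterministic branches, this probability must be bounded for every scheduler.

**Martingale-Based Analysis of Runtimes.** Ranking supermartingales bound expected runtimes and can be synthesized from linear or polynomial templates [11, 12, 13]. Kura, Urabe and Hasuo [21] extended them to higher moments: a certificate for the $K$-th moment gives $\Pr(T>n)=O(n^{-K})$. This is most useful for heavy tails, where exponential concentration inequalities cannot apply. However, a successful search does not show that the bound is tight, and a failed search does not show that the moment is infinite.

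**Our Problem: The True Decay of Tail Probabilities.** We study *additive programs*, which update counters by random increments and stop when some counter is negative. They include the random-walk benchmarks of [21] and the strongly connected probabilistic vector addition systems with nondeterminism (VASS MDPs) of [9].

> **Input:** an additive program.
> **Output:** the order of decay of $\sup_\sigma\Pr^\sigma(T>n)$, and a certificate for each finite moment of $T$.

Here is an example, in which `*` is resolved by the scheduler.

```
while x >= 0 and y >= 0 do
  if * then       x := x + Unif(-1,1);  y := y + Unif(-1,1)
  else if * then  x := x - 2;  y := y + 1
  else            x := x + 1;  y := y - 2
od
```

Always taking the first branch gives a tail of order $1/n$. The other branches lose value, but they can rescue a counter that is about to run out. The worst-case tail turns out to have order $n^{-\alpha}$ with $\alpha=\frac2\pi\arctan 2\approx0.705$ (Example 7.1).

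Without nondeterminism and drift, such exponents come from the theory of random walks in cones [14, 26], which compares the walk with Brownian motion. A scheduler adds several effects. It selects covariances adaptively, moves value between counters much faster than noise does, and saves up one counter in order to spend it later.

**Our Method: Moving Supermartingales between Scales.** We never identify a limit process. We take a supermartingale for counters of size $R$, smooth it, and split it into three layers of sizes $1$, $1/R$ and $1/R^2$. Reweighting the layers gives a supermartingale for counters of any other large size. It follows that the probability of growing by a given factor is essentially independent of the starting size. This probability is also multiplicative up to constants, so it obeys a power law. The same layers yield algebraic certificates.

**Our Contributions.** Call a program *critical* if it has no linear ranking supermartingale and no scheduler gives all counters a positive long-run drift. We prove the following for critical programs that are nondegenerate (Def. 2.3).

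- The worst-case tail from counter values $r$ is $\Theta(\min\{1,(r^2/n)^\alpha\})$ for some $\alpha\ge\frac12$, uniformly in $n$ and in large $r$. One memoryless scheduler attains this order for all deadlines (Thm. 5.1).
- The exponent $\alpha$ is computable to any precision. The worst-case $k$-th moment is $\Theta(r^{2k})$ for $k<\alpha$ and infinite for $k\ge\alpha$ (Thm. 5.1, Cor. 5.2).
- The $K$-th moment is always finite if and only if there is a supermartingale in the sense of [21] that is polynomial in the counters and in $1/\rho$, where $\rho^2$ is a quadratic polynomial (Thm. 6.1). Polynomials alone fail already for $K=1$ (Example 7.2).

**Organization.** §2 defines the model. §3 proves multiplicativity and §4 compares different scales. Tail probabilities follow in §5 and certificates in §6. §7 gives examples, §8 discusses related work and §9 concludes. The longer proofs are in the appendices.

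## 2 Preliminaries

Vectors are ordered componentwise, and $\mathbf 1$ is the all-ones vector. For a set $I$ of coordinates, $x_I$ is $x$ with all other coordinates set to zero.

**Definition 2.1 (additive program).** An *additive program* has a finite set $Q$ of locations, $m\ge1$ real counters, and a finite set $A$ of actions. An action $a$ has a source $q_a\in Q$ and a random outcome $(q'_a,\xi_a)\in Q\times\mathbb R^m$, with $\xi_a$ bounded. Executing $a$ in $(q_a,x)$ draws a fresh outcome and leads to $(q'_a,x+\xi_a)$. Every location has an action, and the graph of possible transitions on $Q$ is strongly connected.

A *scheduler* chooses actions measurably from the history, possibly at random. Let $X_n$ be the counter vector after $n$ steps. We put
$$T=\min\{n: X_n\not\ge0\},\qquad \mathrm{Tail}_n(q,x)=\sup_\sigma{\Pr}^\sigma_{q,x}(T>n).$$
The tail is nondecreasing in $x$, since a scheduler can pretend that the counters are smaller. For a loop guarded by a conjunction of linear inequalities, the counters are the slacks of those inequalities.

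For a function $F$ on configurations, write $\Delta_aF(x)=\mathbb E F(q'_a,x+\xi_a)-F(q_a,x)$.

**Definition 2.2 (ranking supermartingale for $K$-th moments [21]).** This is a tuple $\eta_1,\dots,\eta_K$ of real functions that are nonnegative on the configurations with $x\ge0$ and on their successors, and satisfy
$$\eta_k(q_a,x)\ \ge\ 1+\sum_{j=1}^k\binom kj\mathbb E\,\eta_j(q'_a,x+\xi_a)\qquad(a\in A,\ x\ge0,\ k\le K).$$

Such a tuple proves $\mathbb E\,T^K\le\eta_K(q,x)$ for every scheduler. Indeed, with $\eta_0=1$, the process $\sum_j\binom Kj n^{K-j}\eta_j$ is a supermartingale up to time $T$.

**Flows and Linear Supermartingales.** For $t\in\mathbb R^A$ define
$$Mt=\sum_at_a\mathbb E\xi_a,\qquad (Bt)_q=\sum_at_a\big(\Pr(q'_a=q)-1[q_a=q]\big).$$
We call $t$ a *circulation* if $Bt=0$, and a *flow* if also $t\ge0$. The size of a flow is $|t|=\sum_at_a$. A *linear supermartingale* is a function $Y=\theta\cdot x+\psi(q)$ with slope $\theta\ge0$ and $\Delta_aY\le0$ for all $a$. Every circulation satisfies
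$$\sum_at_a\Delta_aY=\theta\cdot Mt.\tag{1}$$

Strict complementarity in linear programming [18] gives a flow $t^*$ with $Mt^*\ge0$ and a linear supermartingale $Y^*$, with slope $\theta^*$, such that:

- for each counter $i$, exactly one of $\theta^*_i$ and $(Mt^*)_i$ is positive;
- for each action $a$, exactly one of $t^*_a$ and $-\Delta_aY^*$ is positive.

This dual pair is also used in [5, 28]. Let $I$ be the support of $\theta^*$ and let $J$ be the other counters. An action is *free* if $t_a^*>0$ and *costly* otherwise. By (1) with $t=t^*$, every linear supermartingale has its slope supported in $I$ and satisfies $\Delta_aY=0$ for free $a$.

**Definition 2.3 (critical, nondegenerate).** The program is *subcritical* if $t^*=0$, *supercritical* if $\theta^*=0$, and *critical* otherwise. A critical program is *nondegenerate* if, for every linear supermartingale $Y$ with nonzero slope and every nonzero flow $t$ with $(Mt)_I=0$, some action in the support of $t$ changes $Y$ with positive probability.

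For instance, a critical program with one location is nondegenerate if its free actions have nonsingular covariance matrices. Costly actions may be deterministic.

For critical programs we normalize $|t^*|=1$ and $\theta^*\cdot\mathbf 1=1$. We write $\mu_a=(\mathbb E\xi_a)_I$ and $\nu_a=(\mathbb E\xi_a)_J$, and put
$$L=\{(Mt)_I:\ t\text{ a circulation supported on free actions}\}.$$
This is a linear space, and $\theta^*\cdot L=0$ by (1).

**Lemma 2.4 (normal form).** After a change of variables $x\mapsto x+\varphi(q)$, we have $\mu_a\in L$ for all free $a$, and $Y^*=\theta^*\cdot x$.

*Proof.* On vectors supported on free actions, the linear map $t\mapsto(Mt)_I \bmod L$ vanishes on $\ker B$. It therefore equals $-\sum_q(Bt)_q\varphi(q)\bmod L$ for some vectors $\varphi(q)$ supported in $I$. Changing variables by $\varphi$ gives the first claim. Now $Y^*=\theta^*\cdot x+\psi(q)$, where $\Delta_a\psi=0$ for free $a$. A second change by $\psi(q)\mathbf 1_I$ gives the second claim and preserves the drifts of free actions. ∎

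These changes preserve $L$, nondegeneracy, and $Mt$ for circulations $t$. They move the terminal region by a bounded amount, which by monotonicity does not affect our tail estimates.

**Conventions.** In §3 and §4 the program is critical, nondegenerate and in normal form. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the program unless stated otherwise. The constant $R_0\ge1$ is enlarged finitely many times; this does not change constants obtained earlier.

## 3 Survival across Scales

In $R^2$ steps the counters in $I$ fluctuate by about $R$, while those in $J$ can grow by about $R^2$. We therefore define a *dilation* and, for $x\ge0$, a *scale*:
$$\delta_Rx=Rx_I+R^2x_J,\qquad \|x\|=\max\big(\{\theta^*\cdot x\}\cup\{\sqrt{x_j}:j\in J\}\big).$$
Then $\|\delta_Rx\|=R\|x\|$ and $\|\mathbf 1\|=1$. One step raises the scale by $O(1)$. So when a run first passes a scale $R\ge R_0$, its scale is at most $\frac32R$.

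Let $V_R(q,x)$ be the supremal probability of reaching scale at least $R$ before time $T$, with $V_R=0$ for $x\not\ge0$. It is the increasing limit of value iteration. Hence it is Borel, nondecreasing in $x$, and satisfies $\Delta_aV_R\le0$ for $x\ge0$. Where $\|x\|<R$, equality holds for some action at each location. Fix a location $q_\circ$ and put
$$G(r,R)=V_R(q_\circ,\delta_r\mathbf 1).$$

Let $\Theta$ be the polytope of slopes $\theta$ of linear supermartingales with $\theta\cdot\mathbf 1=1$. The *depth* of $x$ is $d(x)=\min_{\theta\in\Theta}\theta\cdot x$. Configurations of small depth are unlikely to survive.

**Lemma 3.1.** Let $x\ge0$ and $n,R\ge1$.

- (a) $\mathrm{Tail}_n(q,x)\le C\big((d(x)+1)/\sqrt n+(\theta^*\cdot x+1)/n\big)$.
- (b) If $\|x\|\le\frac32R$, $d(x)\le\omega R$ and $\omega\ge R^{-1/2}$, then $V_{2R}(q,x)\le C\sqrt\omega$.

Configurations of large depth can be steered. Write $x\leadsto_\pi x'$ if, for all $q,q'$, some scheduler leads from $(q,x)$ to a configuration $(q',x'')$ with $x''\ge x'$, before time $T$, with probability at least $\pi$. Such moves compose, with probabilities multiplied. They remain valid when a nonnegative vector is added to both sides, and they imply $V_R(q,x)\ge\pi V_R(q',x')$.

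**Lemma 3.2.**

- (a) There is $c_0>0$ such that $R\mathbf 1\leadsto_{c_0}\delta_{2R}\mathbf 1$ for all $R\ge R_0$.
- (b) For each $\omega\in(0,1)$ there is $b$ such that $x+b\mathbf 1\leadsto_{1/2}\frac12\omega R\mathbf 1$ whenever $x\ge0$, $\|x\|\le2R$ and $d(x)\ge\omega R$.
- (c) Let $\varepsilon>0$ be small enough, $\omega=\varepsilon^{1/8}$ and $R\ge\varepsilon^{-10}$. If $y\ge0$, $\|y\|\le3$ and $d(y)\ge\omega$, then
$$\delta_{(1+\omega)R}(y+\varepsilon\mathbf 1)\ \leadsto_{1-C\varepsilon^{1/3}}\ \delta_R(y+28\varepsilon\mathbf 1).$$

Both lemmas are proved in Appendix A. If $\|x\|\le\Lambda r$ then $x\le\delta_{C\Lambda r}\mathbf 1$. Repeated use of Lemma 3.2(a) thus gives
$$V_R(q,x)\le C_\Lambda\,G(r,R)\qquad(\|x\|\le\Lambda r,\ r\ge R_0).\tag{2}$$

**Proposition 3.3 (multiplicativity).** Let $r\ge R_0$ and $r_j=2^jr$. For $0\le j\le k$,
$$\delta_r\mathbf 1\leadsto_{cG(r,r_j)}\delta_{r_j}\mathbf 1\qquad\text{and}\qquad G(r,r_k)\asymp G(r,r_j)\,G(r_j,r_k).$$

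*Proof.* Put $G_j=G(r,r_j)$. Let $\pi_j$ be the supremal probability of going from $(q_\circ,\delta_{2r}\mathbf 1)$ to location $q_\circ$ with counters at least $\delta_{r_j}\mathbf 1$, before time $T$. Then $\pi_0=G_0=1$ and $\pi_{j+1}\ge c_0\pi_j$.

Fix $\omega$ so that the bound in Lemma 3.1(b) is at most $c_0/2$, and enlarge $R_0$ in terms of $\omega$. Take any scheduler from $(q_\circ,\delta_r\mathbf 1)$. Split the runs that reach scale $r_{j+1}$ by their depth when they first reach scale $r_j$. Those of depth below $\omega r_j$ have probability at most $\frac12c_0G_j$.

For the others, run the same scheduler from $\delta_{2r}\mathbf 1\ge\delta_r\mathbf 1+b\mathbf 1$. At the passage time, apply Lemma 3.2(b), and then apply Lemma 3.2(a) a bounded number of times. This reaches $\delta_{r_j}\mathbf 1$ with conditional probability at least $c$. So these runs have probability at most $C\pi_j$.

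We obtain $G_{j+1}/\pi_{j+1}\le C+\frac12G_j/\pi_j$, and hence $G_j\le C\pi_j$. Lemma 3.2(a), applied at both ends, now gives the first claim. That claim implies the lower bound in the second. The upper bound follows by conditioning at the first passage of $r_j$ and using (2). ∎

## 4 Moving Supermartingales between Scales

Since $t^*$ is a flow that is positive on every free action, the transitions of free actions form a disjoint union of strongly connected graphs on $Q$. We call their vertex sets *classes*. An isolated location is a class of its own.

**Definition 4.1 (profile).** A *profile* $P=(f,g,h)$ consists of functions $f(y)$, $g(q,y)$ and $h(q,y)$, where $f$ is invariant under translations by $L$ and $g$ depends on $q$ only through its class. Its *lift* to scale $R$ is
$$P^R(q,\delta_Ry)=f(y)+g(q,y)/R+h(q,y)/R^2.$$
For costly $a$, put $w_a=1$ and
$$\mathcal A_aP=\mu_a\cdot\nabla f+\mathbb Eg(q'_a,\cdot)-g(q_a,\cdot).$$
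For free $a$, put $w_a=2$ and
$$\mathcal A_aP=\nu_a\cdot\nabla f+\tfrac12\mathbb E\big[\xi_{a,I}^{\top}\nabla^2f\,\xi_{a,I}\big]+\mu_a\cdot\nabla g(q_a,\cdot)+\mathbb Eh(q'_a,\cdot)-h(q_a,\cdot).$$

The operators $\mathcal A_a$ do not depend on $R$, and they describe the lifts at all large scales.

**Lemma 4.2.** Let $R\ge1$. If $f,g,h$ and their derivatives up to order three are bounded by $N$ within distance $C/R$ of $y$, then
$$R^{w_a}\Delta_aP^R(\delta_Ry)=\mathcal A_aP(y)+O(N/R).$$

*Proof.* A step moves $y$ by $\xi_{a,I}/R+\xi_{a,J}/R^2$. Apply Taylor's formula. For free $a$ the terms of order $1/R$ vanish, because $\mu_a\in L$ and $q'_a$ is in the class of $q_a$. ∎

Conversely, every monotone supermartingale is close to the lift of a profile. This is the key lemma. Its proof is in Appendix B.

**Lemma 4.3 (transfer).** For each $\Lambda\ge1$ there are $\varepsilon_0,C>0$ with the following property. Let $U(q,x)\ge0$ be finite, Borel, nondecreasing in $x$ and zero for $x\not\ge0$, with $\Delta_aU\le0$ for all $a$ and $x\ge0$. Let $0<\varepsilon\le\varepsilon_0$ and $R\ge\varepsilon^{-10}$, and suppose that $\bar U=\sup\{U(q,x):\|x\|\le2\Lambda R\}$ is positive.

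Then there is a smooth profile $P=(f,g,h)$ such that the following hold for all $a$ and $q$, all $y\ge0$ with $\|y\|\le\Lambda$, and *all* $R'\ge\varepsilon^{-10}$.

- (a) $\mathcal A_aP(y)<0$ and $\Delta_aP^{R'}(\delta_{R'}y)\le0$.
- (b) Both $f(y)$ and $P^{R'}(q,\delta_{R'}y)$ lie between $U(q_\circ,\delta_R(y+\varepsilon\mathbf 1))$ and $U(q_\circ,\delta_R(y+7\varepsilon\mathbf 1))+C\varepsilon\bar U$.
- (c) $P^{R'}\ge0$ at every successor of $(q,\delta_{R'}y)$.

We apply this lemma once per dyadic scale. The shifts in (b) are paid for by small dilations, using Lemma 3.2(c), and all errors are summable.

**Proposition 4.4 (scale comparison).** For $r,r'\ge R_0$ and $k\ge0$,
$$G(r',2^kr')\le C\,G(r,2^kr).$$

*Proof.* Let $k\ge1$. Put $r_j=2^jr$, $r'_j=2^jr'$, $G_j=G(r,r_j)$ and $G'_j=G(r',r'_j)$. Define
$$\varepsilon_j=(2^jR_0)^{-1/10},\qquad\omega_j=\varepsilon_j^{1/8},\qquad\lambda_j=\prod_{i\ge j}(1+\omega_i).$$
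By enlarging $R_0$ we can make $\sum_j\sqrt{\omega_j}$ as small as we like. In particular we may assume $\lambda_j\le2$.

For $j<k$, apply Lemma 4.3 to $U=V_{r_k}$ with $\Lambda=3$, $\varepsilon=\varepsilon_j$ and $R=\lambda_jr_j$. Let $F_j$ be the lift of the resulting profile to scale $r'_j$. By (2) and Prop. 3.3, the corresponding supremum satisfies
$$\bar U_j\le CG(r_j,r_k)\le CG_k/G_j.$$

Fix a scheduler from $(q_\circ,\delta_{r'}\mathbf 1)$. Let $\tau_j$ be the first time the scale is at least $r'_j$. From time $\tau_j$ to time $\min(\tau_{j+1},T)$, the function $F_j$ is a nonnegative supermartingale. If $\tau_{j+1}<T$, the counters at that time equal $\delta_{r'_j}y$ with $2\le\|y\|\le3$. Call this passage *deep* if $d(y)\ge\omega_j$.

*Deep passages.* At a deep passage $\tau_{j+1}$ with $j+1<k$, we have
$$\begin{aligned}F_{j+1}&\le U\big(q_\circ,\delta_{\lambda_{j+1}r_j}(y+28\varepsilon_j\mathbf 1)\big)+C\varepsilon_j\bar U_{j+1}\\&\le U\big(q_\circ,\delta_{\lambda_jr_j}(y+\varepsilon_j\mathbf 1)\big)+C\varepsilon_j^{1/3}\bar U_{j+1}\ \le\ F_j+C\varepsilon_j^{1/3}\bar U_{j+1}.\end{aligned}$$
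The middle step is Lemma 3.2(c). The other two are Lemma 4.3(b), using $\delta_2(7\varepsilon_{j+1}\mathbf 1)\le28\varepsilon_j\mathbf 1$. That lemma also gives $F_{k-1}\ge1$ at time $\tau_k<T$, and $F_0\le CG_k$ at time $0$.

Apply optional stopping at each stage. The probability that $\tau_k<T$ and that $\tau_1,\dots,\tau_{k-1}$ are all deep is then at most
$$CG_k+C\sum_{j=1}^{k-1}\varepsilon_{j-1}^{1/3}\,\frac{G_k}{G_j}\,G'_j.$$

*Other passages.* Let $1\le j<k$. By Lemma 3.1(b), (2) and Prop. 3.3, the probability that $\tau_k<T$ and $\tau_j$ is not deep is at most
$$G'_j\cdot C\sqrt{\omega_{j-1}}\cdot CG(r'_j,r'_k)\le C\sqrt{\omega_{j-1}}\,G'_k.$$
For large $R_0$ these terms sum to at most $\frac12G'_k$.

Taking the supremum over schedulers gives
$$G'_k/G_k\le C+C\sum_{j=1}^{k-1}\varepsilon_{j-1}^{1/3}\,G'_j/G_j.$$
For large $R_0$ we have $C\sum_j\varepsilon_j^{1/3}\le\frac12$. Induction on $k$ yields $G'_k/G_k\le2C$. ∎

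**Corollary 4.5.** There is $p\in[0,\infty)$ such that
$$V_R(q,x)\le C\Big(\frac{\|x\|+1}R\Big)^p\quad(x\ge0,\ R>0),\qquad V_R(q,r\mathbf 1)\ge c\Big(\frac rR\Big)^p\quad(R\ge r\ge R_0).$$

*Proof.* Let $\beta_k=G(R_0,2^kR_0)\in[c_0^k,1]$. Props. 3.3 and 4.4 give $\beta_{j+k}\asymp\beta_j\beta_k$. Fekete's lemma, applied to the subadditive sequence $\log(C\beta_k)$ and the superadditive sequence $\log(\beta_k/C)$, gives $\beta_k\asymp2^{-pk}$ with $0\le p\le\log_2(1/c_0)$. By Prop. 4.4 and monotonicity in $R$, we have $G(r,R)\asymp(r/R)^p$ for $R\ge r\ge R_0$. Now use (2) and Lemma 3.2(a). ∎

## 5 From Scales to Tail Probabilities

Call a program *rational* if each action has finitely many outcomes, with rational increments and probabilities.

**Theorem 5.1.** For each additive program in one of the following cases, there are $r_{\min},c,C>0$ such that the stated bounds hold for all $q$, $r\ge r_{\min}$ and $n\ge1$.

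1. If the program is subcritical, then $\mathrm{Tail}_n(q,r\mathbf 1)\le e^{-cn}$ for $n\ge Cr$.
2. If it is supercritical, then some scheduler has $\Pr_{q,r\mathbf 1}(T=\infty)\ge\frac12$.
3. If it is critical and nondegenerate, then there are $\alpha\in[\frac12,\infty)$ and a deterministic scheduler $\sigma^*$, depending only on the current configuration, such that
$$c\min\{1,(r^2/n)^\alpha\}\le{\Pr}^{\sigma^*}_{q,r\mathbf 1}(T>n)\le\mathrm{Tail}_n(q,r\mathbf 1)\le C\min\{1,(r^2/n)^\alpha\}.$$

For rational programs, membership in each case is decidable. In case 3, the constants $r_{\min},c,C$ are computable, and $\alpha$ is computable to any precision.

*Proof.* Cases 1 and 2 are standard. In case 1, apply Azuma's inequality to $Y^*$, which has drift at most $-c$ under every action. In case 2, apply Lemma A.1 to $t^*/|t^*|$, whose drift is positive in every counter. In case 3 we put $\alpha=p/2$.

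*Upper bound.* Add a *clock*, that is, a counter that every action increments by one. The clock belongs to $J$, and $t^*$, $Y^*$, nondegeneracy and $T$ are unchanged.

The exponent $p$ is unchanged too. The clock can only increase $V_R$. Conversely, the first claim of Prop. 3.3, applied to the clocked program, makes all the original counters large with a probability comparable to that of reaching the given scale.

In the clocked program, $T>n$ implies that scale $\sqrt n$ has been reached. So Cor. 4.5 gives the upper bound.

*Lower bound.* We return to the program without a clock. Let $H=\limsup_{R\to\infty}R^pV_R$, with $R$ ranging over the integers. Then $H\le C(\|x\|+1)^p$ and $H(q,r\mathbf 1)\ge cr^p$, and $H=0$ on terminal configurations.

There are finitely many actions. The Bellman equation and the reverse Fatou lemma therefore show that every nonterminal configuration has an action with $\Delta_aH\ge0$. Let $\sigma^*$ choose the first such action. Then $H$ is a submartingale up to time $T$, so
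$$cr^p\le C\,\mathbb E\big[(\|X_n\|+1)^p;\ T>n\big].\tag{3}$$

Under any scheduler, Kolmogorov's inequality for the martingale part of $\theta^*\cdot X$ gives
$$\Pr\Big(\max_{i\le n}\theta^*\cdot(X_i-X_0)\ge u\Big)\le Cn/u^2.\tag{4}$$
Let $n\ge r^2$ and $R\ge\Lambda\sqrt n$, where $\Lambda$ is a large constant. Up to time $n$, the counters in $J$ are $O(n)$. So if $T>n$ and $\|X_n\|\ge R$, the run first reaches scale $R/2$ and then raises $\theta^*\cdot X$ by at least $R/4$ within $n$ steps. This has probability at most $C(r/R)^p\,n/R^2$.

Summing over $R=2^i\Lambda\sqrt n$, the event $\|X_n\|\ge\Lambda\sqrt n$ contributes at most $Cr^p/\Lambda^2$ to (3). For large $\Lambda$ we conclude that $\Pr(T>n)\ge c(r/\sqrt n)^p$. Monotonicity in $n$ covers $n<r^2$. Comparison with Lemma 3.1(a) shows $\alpha\ge\frac12$.

*Effectiveness.* Linear programming finds $t^*$ and $Y^*$. For each set of actions, it also decides whether the set supports a nonzero flow with $(Mt)_I=0$, and whether the set leaves some linear supermartingale with slope in $\Theta$ unchanged. This decides nondegeneracy.

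All constants in §3, §4 and Appendices A and B come from finitely many rational linear systems and linear programs, a fixed mollifier, and the explicit inequalities used there. Together with $p\le\log_2(1/c_0)$, this makes $r_{\min},c,C$ computable.

Fix an integer $r\ge r_{\min}$. Value iteration computes $\mathrm{Tail}_n(q,r\mathbf 1)$ exactly, and for $n>r^2$,
$$\Big|\alpha+\frac{\log\mathrm{Tail}_n(q,r\mathbf 1)}{\log(n/r^2)}\Big|\le\frac{\log\max(C,1/c)}{\log(n/r^2)}.\qquad∎$$

Summing the tail bounds determines all moments, including the one at the threshold.

**Corollary 5.2.** In case 3, let $k>0$ be real and $r\ge r_{\min}$. If $k<\alpha$, then $\sup_\sigma\mathbb E^\sigma_{q,r\mathbf 1}T^k\asymp r^{2k}$, with constants depending on $k$. If $k\ge\alpha$, then $\mathbb E^{\sigma^*}_{q,r\mathbf 1}T^k=\infty$. ∎

**Remark 5.3.** Consider two programs with the same transition probabilities and the same first two moments of $\xi_a$ given $q'_a$. They have the same $\Theta$, $L$ and $\mathcal A_a$. The proof of Prop. 4.4 then works with $U$ and $G$ taken from one program and $G'$ from the other. Hence they have the same $\alpha$. To compute $\alpha$, a distribution such as $\mathrm{Unif}(-1,1)$ can therefore be replaced by a finite one with the same mean and variance.

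## 6 Complete Template-Based Synthesis

An *extended polynomial* is a function that, at each location $q$, is a polynomial in $x$ and $1/\rho_q(x)$. Here $\rho_q$ is the square root of a quadratic polynomial that is positive on the nonterminal configurations and their successors.

**Theorem 6.1.** Suppose the program is in one of the cases of Thm. 5.1, and let $K\ge1$ be an integer. The following are equivalent.

1. $\mathbb E\,T^K<\infty$ for every initial configuration and every scheduler.
2. The program is subcritical, or it is critical with $K<\alpha$.
3. There is a ranking supermartingale for $K$-th moments whose components are extended polynomials.

If $J=\emptyset$, the components can be taken to be rational functions.

The main step is the following proposition, proved in Appendix C. Put
$$\rho(x)=\Big((\theta^*\cdot x)^2+\sum_{j\in J}x_j\Big)^{1/2}.$$

**Proposition 6.2.** Let the program be critical, nondegenerate and in normal form. Let $s$ be an integer with $2\le s<2\alpha$. There is a function $W_s(q,x)$, polynomial in $x$ and $1/\rho(x)$, such that
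$$0\le W_s\le C\rho^s\qquad\text{and}\qquad\Delta_aW_s\le-\rho^{s-2}$$
for all $a$ and all $x\ge0$ with $\rho(x)$ large enough.

*Proof of Thm. 6.1.* The implication 3 ⇒ 1 is soundness. The implication 1 ⇒ 2 follows from Thm. 5.1 and Cor. 5.2. For 2 ⇒ 3, the inequality of Def. 2.2 reads
$$-\Delta_a\eta_k\ge1+\sum_{j=1}^{k-1}\binom kj\mathbb E\,\eta_j(q'_a,x+\xi_a).$$

In the critical case, take $\eta_k=C_kW_{2k}(q,x+\varphi(q)+b\mathbf 1)$, where $\varphi$ is the change to normal form and $b$ is large. With $\rho$ evaluated at the shifted point, the left side is at least $C_k\rho^{2k-2}$. The right side is $O(\rho^{2k-2})$, with a constant that does not involve $C_k$. So $C_1,\dots,C_K$ can be chosen in turn. If $J=\emptyset$, then $\rho$ is affine on the relevant region.

In the subcritical case the same argument applies to $\eta_k=C_k(Y^*+b)^k$, since $\Delta_a(Y^*+b)^k\le-c(Y^*+b)^{k-1}$ for large $b$. ∎

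**The Algorithm.** For a rational program and a fixed degree, the existence of a certificate as in item 3 is a first-order sentence over the reals, and is decidable by Tarski's theorem. Try the degrees in increasing order. For programs covered by Thm. 6.1, this procedure halts with a certificate exactly when item 1 holds.

## 7 Examples

**Example 7.1 (the program of §1).** Here $J=\emptyset$, only the first branch is free, and the program is nondegenerate. Let $p_0=\frac4\pi\arctan2$. We show $p=p_0$.

For $1<\kappa<2$, let $u_\kappa=\varrho^\kappa\cos(\kappa(\phi-\pi/4))$ in polar coordinates $(\varrho,\phi)$. Away from the origin, this function is harmonic and positive near the closed quadrant. Its partial derivatives are positive there. Their ratio $\partial_yu_\kappa/\partial_xu_\kappa$ decreases from $\tan(\kappa\pi/4)$ on the $x$-axis to $\cot(\kappa\pi/4)$ on the $y$-axis.

Let $\kappa<p_0$ and $0<\beta<1$. Both transfers strictly decrease $u_\kappa$ to first order, and $u_\kappa^\beta$ is strictly superharmonic. By Taylor's formula, a translate of $u_\kappa^\beta$ is a nonnegative supermartingale. Thus $p\ge\kappa\beta$.

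Let $\kappa>p_0$ and $\beta>1$. Transfer to a counter when it is below $1$, and take the first branch otherwise. Outside a bounded set this scheduler cannot terminate, and $u_\kappa^\beta$ is a submartingale. Optional stopping from a large initial point gives $V_R\ge cR^{-\kappa\beta}$, so $p\le\kappa\beta$.

Letting $\kappa\to p_0$ and $\beta\to1$ gives $p=p_0$. Thm. 5.1 turns this into the tail estimate $\Theta(n^{-p_0/2})$.

**Example 7.2 (polynomial templates are incomplete).** Take three counters and one action that adds an independent $\mathrm{Unif}(-1,1)$ sample to each. Each counter survives $n$ steps with probability of order $n^{-1/2}$, so $\alpha=\frac32$. By Thm. 6.1, some rational function is a ranking supermartingale.

Suppose that a polynomial $\eta$ were one. Its top homogeneous part $\Pi$, of degree $k$, would satisfy $\Pi\ge0$ and $\sum_i\partial_i^2\Pi\le0$ on the orthant. Let $w=x_1x_2x_3e^{-x\cdot x/2}$, whose Laplacian is $(x\cdot x-9)w$. Green's identity on the orthant and homogeneity give
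$$0\ge\int w\sum_i\partial_i^2\Pi=(k-3)\int\Pi w+\int_{\text{faces}}\Pi\,|\partial_{\mathrm n}w|.$$
So $k\le3$, and if $k=3$ then $\Pi$ vanishes on the faces. Hence $\eta$ is a multiple of $x_1x_2x_3$ plus a polynomial of degree at most two. Nonnegativity on the axes makes each coefficient of $x_i^2$ nonnegative. Then $\Delta_a\eta\ge0$, a contradiction.

**Example 7.3 (nondegeneracy cannot be dropped).** One action adds a fair $\pm1$ to $x$ and $1$ to $y$. Another adds a fair $\pm1$ to $y$ and leaves $x$ unchanged. The program is critical and degenerate. Using the first action for $\lceil\sqrt n\rceil$ steps and the second afterwards gives $\mathrm{Tail}_n\ge cn^{-1/4}$. So the conclusion of Thm. 5.1(3) fails.

## 8 Related Work

**Martingale-Based Analysis.** Def. 2.2 is due to Kura, Urabe and Hasuo [21]. Wang, Hoffmann and Reps [27] extended moment analysis to central moments. Both works give sound upper bounds from polynomial templates. The exponential bound in Thm. 5.1(1) is the argument of [13]. Complete proof rules such as [1, 23] range over general functions on the state space. Thm. 6.1 concerns a narrower class of programs, and gives completeness for a template family that can be searched effectively.

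**Runtimes of Restricted Programs.** Giesl, Giesl and Hark [17] compute expected runtimes of constant-update loops with one linear guard and no nondeterminism. Tail bounds for probabilistic pushdown automata are given in [10].

The closest work on our model is by Brázdil et al. [9]. They show that the expected runtime of a strongly connected VASS MDP is either $O(r)$ or $\Omega(r^2)$. For nondegenerate critical programs, Cor. 5.2 resolves the second alternative into $\Theta(r^2)$ or infinity, and treats all other moments as well. The asymptotic estimates of Ajdarów and Kučera [5] and Ajdarów [3, 4] need no nondegeneracy assumption. They describe the runtime with probability tending to one as the input grows, and do not give the decay of the tail for a fixed input.

**Random Walks in Cones.** For centered walks without control, Varopoulos [26] proved estimates for survival in cones, and Denisov and Wachtel [14] found exact asymptotics. The latter are sharper than our two-sided bounds in that setting. Garbit and Raschel [16] determine exponential rates for walks with drift. The functions in Example 7.1 come from the study of reflected processes in a wedge [8, 25].

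Power laws for controlled martingales aiming at a point appear in [7, 19]. Homogeneous solutions of uniformly elliptic nonlinear equations in cones are constructed in [6]. We know of no earlier result that gives the order of the optimal survival probability in the critical case, in arbitrary dimension, when drifts and covariances are controlled.

**Sources of the Techniques.** Shifting and mollifying a supersolution follows Krylov [20]. The lower layers of a profile are correctors, as in the perturbed test function method [15]. Prop. 3.3 is modeled on separation arguments for intersection exponents [22]. Prop. 6.2 adapts two ideas for deterministic homogeneous systems: combining the dilates of a Lyapunov function [24], and approximating the result by a rational function [2].

## 9 Conclusions and Future Work

For nondegenerate critical additive programs, one computable exponent determines the worst-case tail up to constant factors, as well as the set of finite moments. Every finite integer moment has an extended polynomial certificate.

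**Future Work.** Approximating $\alpha$ decides finiteness of the $K$-th moment whenever $K\ne\alpha$. We do not know how to decide equality. We give no complexity bound for the approximation and have not implemented the synthesis. Our theorems also leave open degenerate critical programs, unbounded increments, and control graphs that are not strongly connected.

# Appendix

## A Proofs for §3

### A.1 Proof of Lemma 3.1

Fix one linear supermartingale for each vertex of $\Theta$. Let $Y$ be one of these, or $Y^*$. Let $v_a$ be the second moment of its increment under $a$.

By nondegeneracy, no nonzero $t\ge0$ supported on $\{a:v_a=0\}$ satisfies $Bt=0$ and $(Mt)_I=0$. Gordan's theorem of the alternative gives $Z=\zeta\cdot x+\chi(q)$, with $\zeta$ supported in $I$, such that $\Delta_aZ<0$ whenever $v_a=0$. After scaling $Z$ down,
$$\Delta_aZ-v_a\le-c\qquad\text{for all }a.\tag{5}$$

(a) Choose the vertex that attains $d(x)$. Add a constant so that $Y\ge0$ up to and including time $T$. Its initial value satisfies $Y_0\le d(x)+C$, and we may assume $Y_0<\sqrt n$.

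Let $\tau$ be the minimum of $n$, $T$ and the first time that $Y\ge\sqrt n$. Up to time $\tau$ we have $Y\le N:=\sqrt n+C$. Before time $\tau$,
$$\Delta_a\big(Y(2N-Y)+Z\big)=2(N-Y)\Delta_aY-v_a+\Delta_aZ\le-c.$$
Up to time $T$ we have $|Z|\le C(\theta^*\cdot X+C)$, and $\theta^*\cdot X$ is a supermartingale. Optional stopping gives
$$\mathbb E\tau\le C(\sqrt n\,Y_0+\theta^*\cdot x+1).$$
Finally, $\Pr(T>n)\le Y_0/\sqrt n+\mathbb E\tau/n$.

(b) We may assume that $\omega$ is small. Put $n=\lceil\omega R^2\rceil$. By (a), $\Pr(T>n)\le C\sqrt\omega$. Within $n$ steps no counter in $J$ can rise from $\frac94R^2$ to $4R^2$. By (4), the probability that $\theta^*\cdot X$ rises by $R/2$ within $n$ steps is at most $C\omega$. ∎

### A.2 Following a Flow

This subsection applies to every additive program. For counter vectors and matrices, $|\cdot|$ is the maximum norm.

Let $t^e$ range over the vertices of the polytope of flows of size one. The support of each vertex is a single closed, strongly connected component, since otherwise the flow would decompose. In *mode* $e$, the scheduler chooses actions in proportion to $t^e$ inside that component, and uniformly outside it. The resulting chain on $Q$ has one recurrent class, and its stationary action frequencies are $t^e$.

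The Poisson equation of this chain gives vectors $u_e(q)$ such that, for a step from $q$ to $q'$ with increment $\xi$,
$$D=\xi-Mt^e+u_e(q')-u_e(q)$$
is a bounded martingale difference. Its conditional covariance depends only on $e$ and $q$. Let $\Sigma_e$ be the stationary mean of that covariance.

Let $t=\sum_e\lambda_et^e$ be a convex combination. A *round of length $k$* takes $k$ steps and runs each mode $e$ for $\lambda_ek+O(1)$ consecutive steps. Suppose the first $n$ steps meet at most $k$ rounds, each of length at most $k$. Then
$$X_n-X_0=nMt+N_n+O(k),\qquad N_n=D_1+\dots+D_n.\tag{6}$$
Indeed, each complete round contributes an error $O(1)$, and the last round contributes $O(k)$.

**Lemma A.1.** For every flow $t$ of size one there is a scheduler such that, for every $b\ge1$, with probability at least $1-C/b$,
$$|X_n-X_0-nMt|\le b+n^{2/3}\quad\text{for all }n.$$
Here the process is continued past time $T$.

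*Proof.* Use rounds of lengths $1,2,3,\dots$. The error in (6) is $O(\sqrt n)$, which is at most $\frac12(b+n^{2/3})$ for large $b$. By Azuma's inequality, the failure probability is at most
$$\sum_{n\ge1}C\exp\big(-c(b+n^{2/3})^2/n\big)\le\sum_{n\ge1}C\exp\big(-c(\sqrt b+n^{1/3})\big)\le C/b.\qquad∎$$

By strong connectivity and Markov's inequality, any prescribed location can be reached within $b$ steps with probability at least $1-C/b$. This changes the counters by $O(b)$. We call it *relocating*.

### A.3 Proof of Lemma 3.2

We use two kinds of moves.

*Rebalancing.* Let $x\ge0$. The dual of the linear program $\max\{s: x_I+Mt\ge s\mathbf 1,\ t\text{ a flow}\}$ is the program that defines $d(x)$. Basic solutions depend linearly on $x_I$, and there are finitely many bases. So there is a flow $t$, a Borel function of $x$, with
$$x_I+Mt\ge d(x)\mathbf 1,\qquad|t|\le C\,\theta^*\cdot x.$$
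To *rebalance* $x$, follow $t/|t|$ for $\lfloor|t|\rfloor$ steps as in Lemma A.1. If $t=0$, do nothing. The nominal path is the segment from $x$ to $x+Mt$.

*Pumping.* Let $0<\kappa<1$ and $\sqrt\kappa R\ge1$. Follow $t^*$ for $n_0=\lceil\kappa R^2\rceil$ steps, in rounds of length $\lceil\sqrt\kappa R\rceil$. By (6),
$$X_n-X_0=nMt^*+N_n+O(\sqrt\kappa R)\qquad(n\le n_0).\tag{7}$$
Recall that $Mt^*$ is zero on $I$ and positive on $J$.

**Part (b).** Rebalance $x$. By convexity, the nominal position after $n$ steps is at least $(n/|t|)\omega R\mathbf 1\ge c\omega n\mathbf 1$. With probability at least $\frac34$, the deviation is always at most $C+n^{2/3}$. This is at most half of that lower bound plus a constant depending on $\omega$. Relocating costs a further constant, with probability at least $\frac34$. A large $b$ absorbs these constants.

**Part (c).** The starting point is at least $\delta_Ry+\omega Ry_I+\varepsilon R\mathbf 1$. It therefore suffices to lead $\omega Ry_I+\varepsilon R\mathbf 1$ to $\delta_R(28\varepsilon\mathbf 1)$.

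Rebalance $\omega Ry_I$, using Lemma A.1 with $b=R^{2/3}$. The buffer $\varepsilon R\mathbf 1$ absorbs the deviation $O(R^{2/3})$. Except with probability $CR^{-2/3}$, all counters reach at least $\omega^2R=\varepsilon^{1/4}R$.

Now pump with $\kappa=C\varepsilon$, chosen so that $n_0Mt^*\ge28\varepsilon R^2\mathbf 1_J$, and then relocate. By (7) and Kolmogorov's inequality, all deviations are $O(\varepsilon^{1/3}R)$, except with probability $C\varepsilon^{1/3}$. For small $\varepsilon$ we have $\varepsilon^{1/4}-O(\varepsilon^{1/3})\ge28\varepsilon$, which proves the claim.

**Part (a).** Write $t^*=\sum_e\lambda_et^e$ and $\Sigma=\sum_e\lambda_e\Sigma_e$. We first find a direction in which noise raises the depth.

Let $Y=\theta\cdot x+\psi(q)$ be a linear supermartingale with $\theta\in\Theta$. If $\lambda_e>0$, then $t^e$ uses only free actions. So $\theta\cdot Mt^e=0$, and $Y$ is a martingale on the recurrent class of mode $e$. It follows that $\theta\cdot u_e-\psi$ is harmonic on that class, and hence constant there. Thus $\theta\cdot D$ equals the increment of $Y$.

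With $v_a$ the second moment of that increment, nondegeneracy gives $\theta^\top\Sigma\theta=\sum_at^*_av_a>0$. So the polytope $\Sigma\Theta$ does not contain $0$. By separation, there are a vector $u$ and a number $\gamma>0$ such that $z=\Sigma u$ satisfies
$$|z|\le\tfrac14,\qquad\theta\cdot z\ge3\gamma\quad(\theta\in\Theta).$$
In particular $\gamma\le\frac1{12}$.

Pump from $R\mathbf 1$, with $\kappa$ a small constant and $R$ large in terms of $\kappa$. We claim that the event
$$E=\Big\{\big|N_n-\tfrac n{\kappa R}z\big|\le C\sqrt\kappa R\ \text{ for all }n\le n_0\Big\}$$
has probability at least $\frac14e^{-C/\kappa}$, with $C$ independent of $\kappa$.

Let $S_i$ be the conditional covariance of $D_i$. Define a probability measure $\widetilde\Pr$ by the density
$$\Xi=\prod_{i\le n_0}\Big(1+\frac{u\cdot D_i}{\kappa R}\Big),\qquad\mathbb E\,\Xi^2\le e^{C/\kappa}.$$
Under $\widetilde\Pr$, the conditional mean of $D_i$ is $S_iu/(\kappa R)$.

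The argument for (6) also applies to $\sum_iS_i$. Together with Kolmogorov's inequality, it shows that $|\sum_{i\le n}S_i-n\Sigma|\le R^{3/2}$ for all $n\le n_0$, except with $\Pr$-probability $C/R$. By Cauchy–Schwarz, the exceptional event has $\widetilde\Pr$-probability at most $\frac14$ for large $R$.

By Kolmogorov's inequality under $\widetilde\Pr$, the process $N_n-\sum_{i\le n}S_iu/(\kappa R)$ stays within $C\sqrt\kappa R$ of zero with probability at least $\frac34$. Hence $\widetilde\Pr(E)\ge\frac12$. Cauchy–Schwarz gives $\Pr(E)\ge1/(4\,\mathbb E\,\Xi^2)$, proving the claim.

Fix $\kappa$ so small that the errors in (7) and in $E$, including rounding, total at most $\gamma R$. On $E$, the counters stay above $\frac12R\mathbf 1$ and end above $x'+cR^2\mathbf 1_J$, where
$$x'=R\big((1-\gamma)\mathbf 1+z\big)\ge\tfrac23R\mathbf 1,\qquad d(x')\ge(1+2\gamma)R.$$
Rebalance $x'$ and relocate. The nominal path stays above $\frac23R\mathbf 1$, and the deviations are $O(R^{2/3})$ with probability at least $\frac12$. Altogether,
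$$R\mathbf 1\ \leadsto_c\ R\mathbf 1+\gamma R\mathbf 1+cR^2\mathbf 1_J.$$
A bounded number of repetitions reaches $\delta_{2R}\mathbf 1$. ∎

## B Proof of Lemma 4.3

Constants may depend on $\Lambda$. We normalize $\bar U=1$.

We use the following *oscillation bound*. If $\mathbb E\,u(q'_a)-u(q_a)\le\beta$ for all actions, where $\beta\ge0$, then $\max u-\min u\le C\beta$. To see this, normalize $\min u=0$. Then $\Pr(q'_a=q')\,u(q')\le u(q_a)+\beta$, and we follow paths from a minimizer. The same bound holds within each class if the hypothesis holds only for free actions.

**Smoothing.** Let $\mathcal D=\{y\ge0:\|y\|\le\Lambda\}$ and $\mathcal D_i=\mathcal D+[-i\varepsilon,i\varepsilon]^m$. These sets are compact and convex. Let $\phi$ be a standard mollifier supported in $[-\varepsilon,\varepsilon]^m$. Put
$$F^0_q(y)=U\big(q,\delta_R(y+4\varepsilon\mathbf 1)\big),\qquad F^i_q=F^{i-1}_q*\phi\quad(i=1,2,3).$$
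For small $\varepsilon$ we have $0\le F^0\le1$ on $\mathcal D_5$, and a step moves $y$ by less than $\varepsilon$. Increments do not depend on the counters, so convolution preserves the supermartingale inequality:
$$\mathbb EF^i_{q'_a}(y+\delta_{1/R}\xi_a)\le F^i_{q_a}(y)\qquad(y\in\mathcal D_{4-i}).\tag{8}$$

**Dependence on the location and on $L$.** We have $|\nabla F^1|\le C/\varepsilon$ on $\mathcal D_4$. So (8) and the oscillation bound give $|F^1_q-F^1_{q_\circ}|\le C/(\varepsilon R)$ on $\mathcal D_3$.

Write $F=F^2$. On $\mathcal D_2$ it follows that
$$|F_q-F_{q_\circ}|\le C/(\varepsilon R),\qquad|\nabla F_q-\nabla F_{q_\circ}|\le C/(\varepsilon^2R).$$
Also $|\nabla^2F|\le C/\varepsilon^2$ on $\mathcal D_3$. Taylor's formula turns (8) into
$$\mathbb EF_{q'_a}-F_{q_a}+\mu_a\cdot\nabla F_{q_\circ}/R\le C/(\varepsilon R)^2\qquad\text{on }\mathcal D_2.\tag{9}$$

Let $t$ be a small circulation supported on free actions. Then $t^*\pm t$ are flows. Sum (9) with these weights. The first two terms cancel, and $(Mt^*)_I=0$. We obtain
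$$|\ell\cdot\nabla F_{q_\circ}|\le C|\ell|/(\varepsilon^2R)\qquad\text{on }\mathcal D_2,\text{ for all }\ell\in L.\tag{10}$$

For free $a$ we have $\mu_a\in L$. So (9) and (10) give $\mathbb EF_{q'_a}-F_{q_a}\le C/(\varepsilon R)^2$. Let $\hat q$ be a fixed representative of the class of $q$. The oscillation bound within classes yields $|F_q-F_{\hat q}|\le C/(\varepsilon R)^2$ on $\mathcal D_2$.

**The three layers.** Let $\bar f(y)$ be the maximum of $F_{q_\circ}$ over $\mathcal D_2\cap(y+L)$, or $0$ if this set is empty. The function $\bar f$ is Borel and $L$-invariant. By (10) and convexity, $|\bar f-F_{q_\circ}|\le C/(\varepsilon^2R)$ on $\mathcal D_2$. Define
$$\bar g(q,\cdot)=R(F_{\hat q}-\bar f),\qquad\bar h(q,\cdot)=R^2(F_q-F_{\hat q})$$
on $\mathcal D_2$, and set both to zero elsewhere. All three functions are bounded by $C/\varepsilon^2$, and $F_q=\bar f+\bar g/R+\bar h/R^2$ on $\mathcal D_2$.

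Convolving them with $\phi$ gives a profile $P_1=(f_1,g_1,h_1)$ whose derivatives up to order three are bounded by $C\varepsilon^{-5}$. It satisfies $P_1^R(q,\delta_Ry)=F^3_q(y)$ on $\mathcal D_1$. By (8) and Lemma 4.2, on $\mathcal D$ we have
$$\mathcal A_aP_1\le C\varepsilon^{-5}/R\le\varepsilon,\qquad|f_1-F^3_{q_\circ}|\le\varepsilon.$$
By monotonicity, $F^3_{q_\circ}(y)$ lies between $U(q_\circ,\delta_R(y+\varepsilon\mathbf 1))$ and $U(q_\circ,\delta_R(y+7\varepsilon\mathbf 1))$.

**Removing the error.** Take $\zeta$ and $\chi$ from (5) for $Y^*=\theta^*\cdot x$, and consider the profile
$$\big(C(1+\theta^*\cdot y)-(\theta^*\cdot y)^2,\ \ \zeta\cdot y,\ \ \chi(q)\big).$$
For free $a$, the operator $\mathcal A_a$ maps it to $\Delta_aZ-v_a\le-c$. For costly $a$, it gives $(C-2\theta^*\cdot y)\,\theta^*\cdot\mu_a$, which is at most $-c$ on $\mathcal D$ when $C$ is large. Hence a multiple $P_2$ of this profile has $\mathcal A_aP_2\le-1$ and first component at least $1$ on $\mathcal D$.

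Put $P=P_1+2\varepsilon P_2$. On $\mathcal D$,
$$\mathcal A_aP\le-\varepsilon,\qquad F^3_{q_\circ}+\varepsilon\le f\le F^3_{q_\circ}+C\varepsilon.$$
For $R'\ge\varepsilon^{-10}$, the error in Lemma 4.2 is $O(\varepsilon^5)$, which proves (a). At $(q,\delta_{R'}y)$ and at its successors, $P^{R'}$ differs from $f(y)$ by $O(\varepsilon^5)$. This proves (b) and (c). ∎

## C Proof of Proposition 6.2

The function $\rho$ is $L$-invariant and satisfies $\rho(\delta_\lambda y)=\lambda\rho(y)$. On the orthant, $\|y\|\le\rho(y)\le C\|y\|$. Fix $s'$ with $s<s'<p$. Constants may depend on $s$ and $s'$.

**A profile on a bounded region.** For $R\ge1$ put
$$U=1[x\ge0]+\sum_{i\ge0}2^{is'}V_{2^iR}.$$
By Cor. 4.5, $U(q,\delta_Ry)\asymp1+\rho(y)^{s'}$ for $y\ge0$, uniformly in $R$. The function $U$ satisfies the hypotheses of Lemma 4.3.

Given $\Lambda\ge2$, apply that lemma with $R=\varepsilon^{-10}$ and with $\varepsilon$ so small that $C\varepsilon\bar U\le1$. We get a smooth profile $P=(f,g,h)$ with
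$$\mathcal A_aP<0,\qquad f\asymp1+\rho^{s'}\qquad\text{on }\{y\ge0:\rho(y)\le\Lambda\}.\tag{11}$$
The constants in (11) do not depend on $\Lambda$.

**A homogeneous profile.** For $\lambda>0$ let
$$P_\lambda=(f_\lambda,g_\lambda,h_\lambda)=(\lambda^sf,\ \lambda^{s-1}g,\ \lambda^{s-2}h)\circ\delta_{1/\lambda}.$$
Then $\mathcal A_aP_\lambda=\lambda^{s-w_a}(\mathcal A_aP)\circ\delta_{1/\lambda}$. We take a smooth minimum of the functions $f_\lambda$.

Let $\Phi(z)=\max(1/z-1,0)^4$. This function is convex, nonincreasing and three times continuously differentiable on $(0,\infty)$. For nonzero $y\ge0$, define $\hat f(y)>0$ as the unique solution of
$$\int_{\rho(y)/\Lambda}^{\rho(y)\Lambda}\Phi\big(f_\lambda(y)/\hat f(y)\big)\,\frac{d\lambda}\lambda=1.\tag{12}$$

The range $\lambda\in[\rho,2\rho]$ alone shows that $\hat f\le C\rho^s$, with $C$ independent of $\Lambda$. At the two endpoints of the integral, (11) gives $f_\lambda\ge c\rho^s\min(\Lambda^s,\Lambda^{s'-s})$. Fix $\Lambda$ so large that this exceeds $C\rho^s$. The integrand then vanishes near both endpoints, so the limits may be treated as constants when differentiating.

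By the implicit function theorem, (12) defines $\hat f$ as a three times continuously differentiable function on an open set containing all nonzero $y\ge0$. This set can be taken invariant under $L$ and under dilations. The function $\hat f$ is $L$-invariant and homogeneous of degree $s$ under dilations.

Write $z_\lambda=f_\lambda/\hat f$, and let all integrals be as in (12). The weights
$$\kappa_\lambda=\Phi'(z_\lambda)\Big/\int\Phi'(z_\lambda)z_\lambda$$
are nonnegative, not all zero, and $L$-invariant. Let $\partial$ be any directional derivative. Differentiating (12) once gives $\int\Phi'(z_\lambda)\partial z_\lambda=0$. Differentiating twice gives $\int\Phi'(z_\lambda)\partial^2z_\lambda\le0$, by convexity. Moreover,
$$\hat f\,\partial z_\lambda=\partial f_\lambda-z_\lambda\partial\hat f,\qquad\hat f\,\partial^2z_\lambda=\partial^2f_\lambda-z_\lambda\partial^2\hat f-2\,\partial z_\lambda\,\partial\hat f.$$
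Since $\int\Phi'(z_\lambda)z_\lambda<0$, it follows that
$$\partial\hat f=\int\kappa_\lambda\,\partial f_\lambda,\qquad\partial^2\hat f\le\int\kappa_\lambda\,\partial^2f_\lambda.$$

Put $\hat g=\int\kappa_\lambda g_\lambda$ and $\hat h=\int\kappa_\lambda h_\lambda$. They are twice continuously differentiable, and homogeneous of degrees $s-1$ and $s-2$. For free $a$ we have $\mu_a\cdot\nabla\kappa_\lambda=0$. Hence the profile $\hat P=(\hat f,\hat g,\hat h)$ satisfies, for every action $a$ and every nonzero $y\ge0$,
$$\mathcal A_a\hat P\le\int\kappa_\lambda\,\mathcal A_aP_\lambda<0.$$

**An algebraic profile.** The set $S=\{y\ge0:\rho(y)=1\}$ is compact. By the Weierstrass theorem, we can approximate $\hat f,\hat g,\hat h$ and their first two derivatives uniformly near $S$ by polynomials $\Pi_0,\Pi_1,\Pi_2$. We approximate $\hat f$ on the quotient $\mathbb R^m/L$, so that $\Pi_0$ is $L$-invariant. We use one polynomial $\Pi_1$ per class and one polynomial $\Pi_2$ per location.

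The functions
$$\rho(y)^{s-i}\,\Pi_i(\delta_{1/\rho(y)}y)\qquad(i=0,1,2)$$
form a homogeneous profile $\tilde P$. By homogeneity of $\hat P$, the profile $\tilde P$ approximates $\hat P$ near $S$, together with the first two derivatives. For a good enough approximation, its first component is at least $c$ on $S$, and $\mathcal A_a\tilde P\le-c$ on $S$.

Let $W$ be the sum of the three components of $\tilde P$. Since $\rho=\rho^2\cdot(1/\rho)$, the function $W$ is a polynomial in $x$ and $1/\rho$. By homogeneity, $W=R^s\tilde P^R$ for every $R$.

Given $x\ge0$ with $R=\rho(x)$ large, put $y=\delta_{1/R}x\in S$. Then $W(q,x)\asymp R^s$, and Lemma 4.2 gives
$$\Delta_aW(x)=R^{s-w_a}\big(\mathcal A_a\tilde P(y)+O(1/R)\big)\le-cR^{s-2}.$$
A positive multiple of $W$ is the required function $W_s$. ∎
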